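\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Boundaries of achievable Cantorvals]{Boundaries and Hausdorff measure classes of achievable Cantorvals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong recently found an achievable Cantorval whose boundary has Lebesgue measure at least $0.5775\ldots$, and proved that achievable Cantorvals fall into two classes under homeomorphisms preserving Lebesgue null sets. We determine all possible sizes of the boundary and count the classes for every Hausdorff measure. A parity rule for digits describes the boundary exactly in a large family of series. For Dong's example its measure is $4\prod_{j\ge1}(1-2^{-j})=1.1551\ldots$. Every nowhere dense subset of $[0,1]$ lies in the boundary of an achievable Cantorval with convex hull $[0,1]$. For every gauge $h$, the length of the interior and the $h$-measure of the boundary can be prescribed, subject only to the trivial restrictions. In particular, the boundary can have any Hausdorff dimension in $[0,1]$. Finally, for a nonzero Hausdorff measure on the line, the number of measure classes of achievable Cantorvals is two if the measure is a multiple of Lebesgue measure, and is the cardinality of the continuum otherwise. Those with $\sigma$-finite boundary always form exactly two classes.
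\end{abstract}

\maketitle

\section{Introduction}

The \emph{achievement set} of a convergent series $\sum x_n$ with positive terms is the compact set
\[
E(x)=\Bigl\{\sum_{n\in A}x_n:A\subset\mathbb N\Bigr\}.
\]
A nonempty compact set $X\subset\R$ is a \emph{Cantorval} if $X=\cl(\intr X)$ and $\partial X$ is a Cantor set. It is \emph{achievable} if it has the form $E(x)$. The Guthrie--Nymann theorem \cite{GN,NS} says that an achievement set which is neither a Cantor set nor a finite union of intervals is a Cantorval.

Pratsiovytyi and Karvatskyi \cite{PK} asked whether the boundary of an achievable Cantorval can have positive Lebesgue measure $\lambda$, whether it can be null and of Hausdorff dimension $1$, and whether it can have dimension $0$; see also \cite[Problems~21 and~23]{GPW}. Self-similar examples give the dimensions $\log3/\log b$ \cite{PK} and $\log(b-1)/\log b$ \cite{Kar} for even $b\ge4$. Boundary dimensions of digit tiles are studied in \cite{FMMSY}. Nowakowski and Prus-Wi\'sniowski \cite{NPW} showed that the boundary is null for the Cantorvals they call standard.

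The strongest results so far are due to Dong \cite{Dong}. They concern in particular the Cantorval $E_*$ generated by the series
\[
\tfrac34+\tfrac24+\tfrac7{32}+\tfrac4{32}+\tfrac2{32}+\tfrac{15}{512}+\tfrac8{512}+\tfrac4{512}+\tfrac2{512}+\cdots
\]
of Pratsiovytyi, Vynnyshyn and Vynnyshyn \cite{PVV}. Dong's main theorem has three parts. First, for every achievement set $E$, the measure $\lambda|_{\partial E}$ vanishes or has support $\partial E$. Second, $\lambda(\partial E_*)\ge2\prod_{j\ge1}(1-2^{-j})$, and the boundary of an achievable Cantorval can occupy a proportion of the convex hull as close to $1$ as desired. Third, homeomorphisms preserving Lebesgue null sets divide the achievable Cantorvals into two classes, and positive boundary measures can be matched, after normalization, up to any factor $L>1$. The introduction of \cite{Dong} also points to another construction with a boundary of dimension $1$.

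We strengthen all three parts. A \emph{gauge} is a nondecreasing function $h\colon[0,\infty)\to[0,\infty)$ which is positive on $(0,\infty)$ and satisfies $h(0)=h(0+)=0$. Let $\HH^h$ be its Hausdorff measure on $\R$, and put
\[
\kappa(h)=\liminf_{t\to0+}h(t)/t.
\]
If $\kappa(h)<\infty$, then $\HH^h=\kappa(h)\lambda$. The assumption $\kappa(h)>0$ below therefore excludes only the zero measure. Two Cantorvals are in the same \emph{$h$-class} if some homeomorphism between them preserves $\HH^h$-null sets in both directions.

\begin{maintheorem}
Let $h$ be a gauge with $\kappa=\kappa(h)>0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $E$ is an achievement set and an open set $U$ meets $\partial E$, then finitely many translates of $U\cap\partial E$ cover $\partial E$. Hence $\HH^h|_{\partial E}$ vanishes or has support $\partial E$.
\item We have
\[
\lambda(\partial E_*)=4\prod_{j=1}^\infty(1-2^{-j})=1.15515238\ldots.
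\]
A set $C\subset[0,1]$ is contained in the boundary of an achievable Cantorval with convex hull $[0,1]$ if and only if $C$ is nowhere dense.
\item As $X$ runs over the achievable Cantorvals with convex hull $[0,1]$, the pair $(\alpha,\beta)=(\lambda(\intr X),\HH^h(\partial X))$ takes exactly the values
\[
0<\alpha<1,\qquad
\begin{cases}
0\le\beta<\kappa(1-\alpha)&\text{if }\kappa<\infty,\\
0\le\beta\le\infty&\text{if }\kappa=\infty.
\end{cases}
\]
\item The number of $h$-classes of achievable Cantorvals is $2$ if $\kappa<\infty$ and $2^{\aleph_0}$ if $\kappa=\infty$. In both cases, those whose boundary has $\sigma$-finite $\HH^h$-measure fall into exactly two classes, the null one and the positive one. If two boundaries have finite positive measure, then for every $L>1$ some homeomorphism of the Cantorvals matches the normalized boundary measures up to a continuous density with values in $[L^{-1},L]$. For $L=1$ this fails: there are $2^{\aleph_0}$ pairwise inequivalent examples.
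\end{enumerate}
\end{maintheorem}

Part (i) is Theorem~\ref{thm:portion}, part (ii) consists of Corollary~\ref{cor:hybrid} and Theorem~\ref{thm:universal}, part (iii) is Theorem~\ref{thm:range}, and part (iv) consists of Theorems~\ref{thm:two} and~\ref{thm:many} and Proposition~\ref{prop:L1}. By (iii), every number in $[0,1]$ is the dimension of a Lebesgue null boundary (Corollary~\ref{cor:dimension}). This answers both dimension questions of \cite{PK} and \cite[Problem~23]{GPW}.

Part (i) is a measure-free form of Dong's proof of the support dichotomy. Likewise, the positive assertions of (iv) follow Dong's colored version of Akin's measure transport \cite{Akin}, into which we insert Franklin's smooth back-and-forth method \cite{Franklin}. The main new work is in (ii), in (iii) and in the lower bounds for the number of classes.

For (ii) and (iii) we use blocks with two parameters, an even base $b_j$ and an odd term $c_j<b_j$. They contain the examples of \cite{PK,PVV}. Where Dong's isolated digits locate a part of the boundary, we decide membership in $E$ from the ordinary expansion of a point in the bases $b_j$. One reads up to the first digit that is at least $c_j$ and takes the parity of the sum of the earlier digits. The boundary is exactly the set of points with no such digit. Its size can then be fitted to a gauge, in the manner of Dvoretzky's construction of sets of finite positive Hausdorff measure \cite{Dv}.

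To separate $h$-classes when $\kappa=\infty$, we build a chain of boundaries such that every continuous map from a larger one to a smaller one sends some non-null set to a null set. That set is chosen at random. The idea of testing a map on a random Cantor subset is due to M\'ath\'e \cite{Mathe}, who used it for power gauges.

Section~\ref{sec:gauges} treats gauges and transport, and Section~\ref{sec:portion} proves (i). Section~\ref{sec:digits} contains the parity rule and (ii), and Section~\ref{sec:range} proves (iii). Section~\ref{sec:classes} proves (iv) and ends with a sufficient condition for a null boundary that is weaker than standardness. We do not obtain a complete invariant for the classes with non-$\sigma$-finite boundary, nor a test that decides nullity for an arbitrary series.

\section{Gauges and homeomorphisms of Cantorvals}\label{sec:gauges}

For a gauge $h$ and $A\subset\R$,
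\[
\HH^h(A)=\lim_{\delta\to0+}\inf\Bigl\{\sum_ih(|I_i|):A\subset\bigcup_iI_i,\ |I_i|\le\delta\Bigr\},
\]
where the $I_i$ are countably many intervals. This outer measure is Borel regular, atomless and invariant under isometries \cite{Rogers}. Subdividing the intervals of a cover gives $\HH^h(\tau A)\le\lceil\tau\rceil\HH^h(A)$ for $\tau>0$, so invertible affine maps preserve null sets. Clearly $\HH^h\ge\kappa'\lambda$ for every $\kappa'<\kappa(h)$, and covers by intervals of equal length give $\HH^h(I)\le\kappa(h)|I|$. Thus $\HH^h=\kappa(h)\lambda$ if $\kappa(h)<\infty$. If $\kappa(h)=\infty$, then sets of finite $\HH^h$-measure are Lebesgue null.

\subsection{Regular gauges}
Call a gauge $g$ \emph{regular} if $g(t)/t$ is nonincreasing. Such a gauge is continuous, because $g(s)\le g(t)\le(t/s)g(s)$ for $0<s<t$. The following reduction is classical.

\begin{lemma}\label{lem:regular}
If $\kappa(h)>0$, then $h^*(t)=\inf_{0<u\le1}h(ut)/u$ is a regular gauge with $h^*\le h$ and $\kappa(h^*)=\kappa(h)$. Every interval of length $t>0$ is covered by $M$ closed intervals of a common length $d\le t$ with $Mh(d)\le4h^*(t)$. Consequently,
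\[
\HH^{h^*}\le\HH^h\le4\HH^{h^*}.
\]
\end{lemma}

\begin{proof}
The function $h^*$ is an infimum of nondecreasing functions, one of which is $h$. The quotient $h^*(t)/t=\inf_{0<s\le t}h(s)/s$ is positive and nonincreasing, and tends to $\kappa(h)$ as $t\to0$. For the cover, choose $u$ with $h(ut)/u\le2h^*(t)$ and take $d=ut$ and $M=\lceil1/u\rceil\le2/u$.
\end{proof}

\subsection{Transport with a continuous density}
As in \cite{Dong}, the bounded components of $\R\setminus\partial X$ are the \emph{cells} of a Cantorval $X$. A cell either lies in $X$ or is disjoint from $X$, and in the second case it is a \emph{gap}. A homeomorphism between compact subsets of $\R$ maps interior onto interior, and so boundary onto boundary. The next two statements refine \cite[Lemma~2.10 and Theorem~2.12]{Dong}.

\begin{lemma}[Smooth colored interpolation]\label{lem:smooth}
Let $(A_1,A_2)$ and $(B_1,B_2)$ be two pairs of disjoint countable dense subsets of $(0,1)$, and let $0<\varepsilon<1$. There is a $C^1$ bijection $\phi$ of $[0,1]$ with $|\phi'-1|\le\varepsilon$, $\phi(A_1)=B_1$ and $\phi(A_2)=B_2$.
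\end{lemma}

\begin{proof}
Enumerate $A_1\cup A_2$ and $B_1\cup B_2$. We construct increasing $C^1$ bijections $\phi_k$ and finite sets $\Delta_k$, starting from $\phi_0=\mathrm{id}$ and $\Delta_0=\{0,1\}$. For odd $k$, let $x$ be the first point of $A_1\cup A_2$ outside $\Delta_{k-1}$, say $x\in A_i$, and put $y=\phi_{k-1}(x)$. For even $k$, let $y$ be the first point of $B_1\cup B_2$ outside $\phi_{k-1}(\Delta_{k-1})$, say $y\in B_i$, and put $x=\phi_{k-1}^{-1}(y)$.

Fix a $C^1$ function $\psi$ that vanishes on $\Delta_{k-1}$ and equals $1$ near $x$. Choose $(x',y')\in A_i\times B_i$, with $x'=x$ for odd $k$ and $y'=y$ for even $k$, and set
\[
\phi_k=\phi_{k-1}+\bigl(y'-\phi_{k-1}(x')\bigr)\psi,\qquad\Delta_k=\Delta_{k-1}\cup\{x'\}.
\]
By density, $(x',y')$ can be taken so close to $(x,y)$ that $\psi(x')=1$ and $|\phi_k'-\phi_{k-1}'|\le2^{-k}\varepsilon$. Then $\phi_k(x')=y'$, and later steps do not change this value. The maps $\phi_k$ converge in $C^1$. Every point of both enumerations is eventually matched, so the limit has the required properties.
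\end{proof}

\begin{theorem}[Transport]\label{thm:transport}
Let $X,Y$ be Cantorvals, let $\mu,\nu$ be atomless Borel probability measures with supports $\partial X,\partial Y$, and let $L>1$. There are an increasing homeomorphism $H$ between the convex hulls, affine on every cell and with $H(X)=Y$, and a continuous function $\rho$ with values in $[L^{-1},L]$, such that
\[
\nu(H(A))=\int_A\rho\,d\mu\qquad(A\subset\partial X\ \text{Borel}).
\]
\end{theorem}

\begin{proof}
Let $\Phi$ and $\Psi$ be the distribution functions of $\mu$ and $\nu$, restricted to the convex hulls. They are continuous surjections onto $[0,1]$. Their nondegenerate fibers are exactly the closures of the cells, and these lie over points of $(0,1)$. Put $A_1=\Phi(\intr X)$, and let $A_2$ be the set of values of $\Phi$ on gaps. These sets are countable and disjoint. They are also dense: the preimage of an open subinterval of $(0,1)$ is open and meets $\partial X$, so it meets both $\intr X$ and a gap. Define $B_1,B_2$ from $Y$ in the same way, and take $\phi$ from Lemma~\ref{lem:smooth} with $\varepsilon=1-L^{-1}$.

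For each $t$, the fibers $\Phi^{-1}(t)$ and $\Psi^{-1}(\phi(t))$ are both points or both nondegenerate intervals. Let $H$ map the first onto the second, increasingly and affinely. Then $H$ is an increasing bijection of intervals, hence a homeomorphism. It maps the gaps onto the gaps, so $H(X)=Y$. Since $\Phi_*\mu$ is Lebesgue measure on $[0,1]$,
\[
\Psi(H(x))=\phi(\Phi(x))=\int_{(-\infty,x]}\phi'\circ\Phi\,d\mu.
\]
Hence $\rho=\phi'\circ\Phi$ is the required density.
\end{proof}

\section{Portions of the boundary of an achievement set}\label{sec:portion}

Arrange the terms so that $x_1\ge x_2\ge\cdots$. Let $F_n$ be the set of subsums of $x_1,\dots,x_n$, let $E_n$ be the achievement set of $(x_k)_{k>n}$, and let $r_n=\max E_n$. Then $E=F_n+E_n$ and $E=r_0-E$. We use Kakeya's theorem \cite{Kakeya} that $E$ is a finite union of intervals if $x_m\le r_m$ for all large $m$. The local description of $E$ in the next proof is the lemma of Nymann and S\'aenz \cite{NS}, used as in \cite[Section~3]{Dong}.

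\begin{theorem}\label{thm:portion}
If an open set $U$ meets $\partial E$, then $\partial E$ is covered by finitely many translates of $U\cap\partial E$. In particular, $\HH^h(\partial E)>0$ implies $\HH^h(U\cap\partial E)>0$.
\end{theorem}

\begin{proof}
We may assume that $U$ is an interval and that $\partial E$ is infinite. Since $U$ meets both $E$ and its complement, it contains an endpoint $q$ of a component of $\R\setminus E$. By the symmetry of $E$, we may assume that $(q-\delta,q)\cap E=\varnothing$ for some $\delta>0$.

Fix $n$ with $r_n<\delta$. If $f\in F_n$ and $f<q$, then $f\le q-\delta$, because $F_n\subset E$. Thus none of the compact sets $f+E_n$ with $f\in F_n\setminus\{q\}$ contains $q$. It follows that $q\in F_n$ and that $E$ agrees with $q+E_n$ on some interval $(q-\eta,q+\eta)\subset U$.

By Kakeya's theorem there is $m>n$ with $r_m<x_m<\eta$. Then $E_n\cap(-\infty,x_m)=E_m$. So $E$ agrees with $q+E_m$ on $(q-x_m,q+x_m)$, which is a neighborhood of $q+E_m$. Therefore $q+\partial E_m\subset U\cap\partial E$. On the other hand, $E=F_m+E_m$ gives $\partial E\subset F_m+\partial E_m$.
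\end{proof}

\section{Large digits and the exact boundary}\label{sec:digits}

\subsection{Blocks with two parameters}
A pair of integer sequences $b=(b_j)_{j\ge1}$, $c=(c_j)_{j\ge1}$ is \emph{admissible} if $b_j$ is even, $c_j$ is odd and $3\le c_j<b_j$ for all $j$. For $n\ge0$ put
\[
Q_n=b_1\cdots b_n,\qquad N_n=c_1\cdots c_n,\qquad d_n=\frac{c_{n+1}}{Q_{n+1}},\qquad P=\prod_{j=1}^\infty\frac{c_j}{b_j}.
\]
Let $E(b,c)$ be the achievement set of the series whose $j$-th block consists of the term $c_j/Q_j$ and of $b_j/2-1$ terms $2/Q_j$. Thus
\[
E(b,c)=\Bigl\{\sum_{j\ge1}\frac{e_j}{Q_j}:e_j\in D_j\Bigr\},\qquad D_j=\{0,2,\dots,b_j-2\}+\{0,c_j\}.
\]
If $b_j$ is a power of $2$, the equal terms may be replaced by $Q_j^{-1}(b_j/2,\dots,4,2)$ without changing $D_j$. With $c_j=b_j-1$ this gives the \emph{hybrid series} of \cite{PVV}, and $E_*$ is the case $b_j=2^{j+1}$.

The identity $\sum_{j>n}(b_j-1)/Q_j=1/Q_n$ yields
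\begin{equation}\label{eq:tails}
\sum_{j>n}\frac{c_j-1}{Q_j}<d_n<\frac1{Q_n},\qquad
\max E(b,c)=1+\sum_{j\ge1}\frac{c_j-1}{Q_j}<1+\frac{c_1}{b_1}<2.
\end{equation}

\begin{definition}
The \emph{digits} of $t\in[0,2)$ are $t_0=\lfloor t\rfloor$ and $t_j=\lfloor Q_jt\rfloor-b_j\lfloor Q_{j-1}t\rfloor$ for $j\ge1$, so that $t=\sum_{j\ge0}t_j/Q_j$. Fixing $t_0,\dots,t_n$ determines a half-open interval of length $1/Q_n$, called a \emph{cylinder of rank $n$}. A digit $t_j$ with $j\ge1$ is \emph{large} if $t_j\ge c_j$. Let $Z(b,c)$ be the set of points of $[0,2)$ without large digits.
\end{definition}

By \eqref{eq:tails}, every element of $\{0,1\}\times\prod_{j\ge1}\{0,\dots,c_j-1\}$ is the digit sequence of its sum. Hence $Z=Z(b,c)$ is homeomorphic to this product, and is a Cantor set. It meets $2N_n$ cylinders of rank $n$. We call the intersections the \emph{pieces of rank $n$}. They are translates of one compact set of diameter less than $d_n$. The \emph{uniform measure} on $Z$ gives each of them mass $1/(2N_n)$.

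\subsection{The boundary and its measure}

\begin{theorem}[Parity rule]\label{thm:parity}
Let $(b,c)$ be admissible, $E=E(b,c)$ and $Z=Z(b,c)$. If $t\in[0,2)$ has its first large digit in position $j$, then
\begin{equation}\label{eq:parity}
t\in E\iff t_0+\dots+t_{j-1}\ \text{is even}.
\end{equation}
The set $E$ is a Cantorval, and
\[
\partial E=Z,\qquad\lambda(\partial E)=2P,\qquad\lambda(\intr E)=1-P.
\]
\end{theorem}

\begin{proof}
We begin with a standard observation; compare \cite[Lemma~4.4]{Dong}. Each $D_j$ is a complete residue system modulo $b_j$. Choosing $e_n,e_{n-1},\dots,e_1$ in this order, we can therefore make $\sum_{j\le n}e_j/Q_j$ congruent modulo $1$ to any multiple of $1/Q_n$. So the closed set $E+\mathbb Z$ is dense, and equals $\R$. As $E\subset[0,2)$,
\begin{equation}\label{eq:cover}
u\in E\quad\text{or}\quad1+u\in E\qquad(0\le u<1).
\end{equation}

We prove \eqref{eq:parity} by induction on $j$, for all admissible pairs at once. Let $E'$ be the set of the pair obtained by deleting $b_1$ and $c_1$, so that $b_1E=D_1+E'$. Write $b_1t=m+u$, where $m=b_1t_0+t_1$ and $0\le u<1$. Since $E'\subset[0,2)$,
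\[
t\in E\iff(m\in D_1\text{ and }u\in E')\ \text{ or }\ (m-1\in D_1\text{ and }1+u\in E').
\]
Of the integers $m-1$ and $m$, the even one is in $D_1$ exactly when $m<b_1$. The odd one is in $D_1$ exactly when $c_1\le m<b_1+c_1$.

Suppose that $t_1$ is large. If $t_0=0$, both integers are in $D_1$, and \eqref{eq:cover} for $E'$ gives $t\in E$. If $t_0=1$, neither is in $D_1$, and $t\notin E$. This is the case $j=1$.

If $t_1$ is not large, exactly one of the two integers is in $D_1$, namely the one with the parity of $t_0$. It equals $m-\sigma$, where $\sigma\in\{0,1\}$ and $\sigma\equiv t_0+t_1\pmod2$. Thus $t\in E$ if and only if $\sigma+u\in E'$. For the shortened pair, $\sigma+u$ has the digits $\sigma,t_2,t_3,\dots$, and the induction hypothesis gives \eqref{eq:parity}.

Next let $t\in[0,2)\setminus Z$ have its first large digit in position $j$, and put $a=\sum_{i<j}t_i/Q_i$. The interval
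\[
\Bigl(a+\frac{c_j}{Q_j}-\frac1{Q_{j+1}},\ a+\frac1{Q_{j-1}}\Bigr)
\]
contains $t$. The digits of each of its points begin with $t_0,\dots,t_{j-1}$. They continue either with a large digit, or with the even digit $c_j-1$ and then a large digit. By \eqref{eq:parity}, the interval lies in $E$ or is disjoint from $E$. Hence $\partial E\subset Z$.

Conversely, let $t\in Z$. Extend $t_0,\dots,t_n$ by $0$ or by $1$, and then by a large digit. This gives two cylinders within distance $1/Q_n$ of $t$, one contained in $E$ and one disjoint from $E$. So $t\in\partial E\cap\cl(\intr E)$. Thus $E$ is a Cantorval with boundary $Z$.

The set $Z$ is a decreasing intersection of unions of $2N_n$ cylinders of rank $n$, so $\lambda(Z)=\lim2N_n/Q_n=2P$. For $t\in[0,1)$, the points $t$ and $1+t$ are both in $Z$ or both outside $Z$. In the second case exactly one of them is in $E$, by \eqref{eq:parity}. Therefore $\lambda(E\setminus Z)=\lambda([0,1)\setminus Z)=1-P$.
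\end{proof}

Taking $c_j=b_j-1$ replaces the lower bound $2\prod_j(1-2/b_j)$ of \cite[Theorem~4.5]{Dong} by an equality.

\begin{corollary}\label{cor:hybrid}
For every hybrid series, $\lambda(\partial E)=2\prod_{j\ge1}(1-1/b_j)$. This is positive if and only if $\sum_j1/b_j<\infty$. In particular,
\[
\lambda(\partial E_*)=2\prod_{j\ge2}(1-2^{-j})=4\prod_{j\ge1}(1-2^{-j}).
\]
\end{corollary}

\subsection{Nowhere dense sets}
The midpoint of the convex hull of $E(b,c)$ is an interior point, so a single rescaled copy cannot have an arbitrary nowhere dense set in its boundary. We use two overlapping copies and find gaps of one inside the gaps of the other.

\begin{theorem}[Universality]\label{thm:universal}
A set $C\subset[0,1]$ lies in the boundary of an achievable Cantorval with convex hull $[0,1]$ if and only if it is nowhere dense.
\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency, enlarge $C$ to a compact nowhere dense set with $C=1-C$ and $0,1\in C$. For each rational $q>0$, the set of $T\in(2,3)$ with $q/T\in C$ is nowhere dense. By Baire's theorem there is $T\in(2,3)$ such that $K=TC$ contains no positive rational. In particular $T$ is irrational. It suffices to find an achievable Cantorval $X$ with convex hull $[0,T]$ and $K\subset\partial X$.

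We choose even $b_j\ge8$ recursively and put $c_j=b_j-1$. Once $Q_n$ is known, the finite set $G_n=\{k/Q_n:1\le k\le2Q_n\}$ is disjoint from the compact set $K\cup(T-G_n)$. Take $b_{n+1}$ so large that the distance between these sets exceeds $3/Q_{n+1}$. The points of $[0,2)$ whose digit in position $n+1$ is large form the set $V_n=G_n+[-1/Q_{n+1},0)$, and
\begin{equation}\label{eq:avoid}
\dist(V_n,K)>\frac2{Q_{n+1}},\qquad V_n\cap(T-V_n)=\varnothing\qquad(n\ge0).
\end{equation}
Put $E=E(b,c)$, $R=\max E<2$ and
\[
X=E\cup(T-E)=\{0,T-R\}+E.
\]
This is an achievement set with convex hull $[0,T]$ and nonempty interior. It agrees with $E$ near $0$, so its boundary is infinite. By the Guthrie--Nymann theorem, $X$ is a Cantorval. Theorem~\ref{thm:parity} and \eqref{eq:avoid} give $K\cap[0,2)\subset\partial E$.

We need the following fact, for $n\ge1$.
\begin{itemize}
\item[$(*)$] An interval $I\subset[0,2)$ with $|I|>3/Q_n$ that misses $V_0\cup\dots\cup V_{n-1}$ contains a cylinder of rank $n+1$ lying in $V_n\setminus E$.
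\end{itemize}
Indeed, $I$ contains two adjacent cylinders of rank $n$. Their digit words have no large digit, so they differ only in the last position, and there by $1$. Append the digit $b_{n+1}-1$ to the word with odd sum, and apply \eqref{eq:parity}.

Now let $y\in K$. Both $K$ and $X$ are symmetric about $T/2$, so we may assume that $y\le T/2$. Then $y\in\partial E\subset X$. If $y<T-R$, then $X$ agrees with $E$ near $y$, and $y\in\partial X$.

Otherwise $y$ and $T-y$ both belong to $K\cap(0,2)$. Put $I=(y-2/Q_n,y+2/Q_n)$. For large $n$, the intervals $I$ and $T-I$ lie in $(0,2)$, and by \eqref{eq:avoid} they miss $V_0\cup\dots\cup V_{n-1}$. By $(*)$, $I$ contains an interval $J\subset V_n\setminus E$ of length $1/Q_{n+1}$. By \eqref{eq:avoid}, $T-J$ also misses $V_n$. The set $(T-J)\setminus V_{n+1}$ consists of at most two intervals, of total length $(b_{n+2}-1)/Q_{n+2}\ge7/Q_{n+2}$. Applying $(*)$, with $n+2$ in place of $n$, to the longer one gives $z\in J$ with $T-z\notin E$. Then $z\in I\setminus X$. Since $n$ can be arbitrarily large, $y\in\partial X$.
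\end{proof}

\section{Boundaries of prescribed measure}\label{sec:range}

We first obtain the right order of magnitude, and then reduce the measure to an exact value. The primes in the next lemma matter only in Proposition~\ref{prop:L1}.

\begin{lemma}[Fitting a gauge]\label{lem:fit}
Let $g$ be a regular gauge. Let $3\le c_1<b_1$ with $c_1$ odd and $b_1$ even, let $0<S<c_1g(1/b_1)$, and let $p_2,p_3,\dots$ be odd primes. Then $b_1,c_1$ extend to an admissible pair such that $c_j\to\infty$, $c_j$ is a power of $p_j$ for $j\ge2$, and
\begin{equation}\label{eq:fit}
S<N_ng(d_n)<2S\qquad(n\ge1).
\end{equation}
The uniform measure $\mu$ on $Z=Z(b,c)$ satisfies
\begin{equation}\label{eq:frostman}
\mu(I)\le\frac{3}{2S}\,g(|I|)\qquad\text{for every interval $I$ with }|I|<d_1,
\end{equation}
and $\frac23S\le\HH^g(Z)\le4S$.
\end{lemma}

\begin{proof}
Suppose that the first $n$ terms are chosen and $N_ng(1/Q_n)>S$, as is the case for $n=1$. By continuity, there is an open interval of numbers $s\in(0,1)$ with $S<N_ng(s/Q_n)<2S$. If $c_{n+1}>n$ is a sufficiently high power of $p_{n+1}$, then $c_{n+1}/b_{n+1}$ lies in this interval for some even $b_{n+1}$. This gives \eqref{eq:fit}. By regularity,
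\[
N_{n+1}g(1/Q_{n+1})=N_nc_{n+1}g(d_n/c_{n+1})\ge N_ng(d_n)>S,
\]
so the recursion continues.

Let $d_n\le|I|<d_{n-1}$ with $n\ge2$. The interval $I$ meets at most $|I|Q_n+2$ cylinders of rank $n$. If $|I|\le1/Q_n$, then
\[
\mu(I)\le\frac3{2N_n}\le\frac{3}{2S}\,g(d_n)\le\frac3{2S}\,g(|I|).
\]
If $|I|>1/Q_n$, then \eqref{eq:fit} and regularity give
\[
\mu(I)\le\frac{3|I|Q_n}{2N_n}=\frac{3|I|}{2N_{n-1}d_{n-1}}\le\frac3{2S}\,|I|\,\frac{g(d_{n-1})}{d_{n-1}}\le\frac3{2S}\,g(|I|).
\]
This proves \eqref{eq:frostman}. Summing it over a cover of $Z$ gives $\HH^g(Z)\ge\frac23S$. The upper bound follows from \eqref{eq:fit}, since $2N_n$ intervals of length $d_n$ cover $Z$.
\end{proof}

\begin{lemma}[Thinning]\label{lem:thin}
Let $(b,c)$ be admissible with $c_j\to\infty$, and let $0\le q\le1$. There is an admissible pair $(b,c')$ with $c'_j\le c_j$ for all $j$ such that
\[
m(Z(b,c'))=q\,m(Z(b,c))
\]
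for every translation invariant Borel measure $m$ that is finite on $Z(b,c)$.
\end{lemma}

\begin{proof}
Recursively, let $c_j'$ be the least odd integer $\ge3$ for which $q_j=\prod_{i\le j}c_i'/c_i\ge q$. By induction, $c_j'\le c_j$. If $c_j'=3$, then $q_j\le3/c_j$; otherwise minimality gives $q_j<q+2/c_j$. Hence $q_j\to q$.

The pieces of rank $n$ of $Z(b,c)$ have equal $m$-measure. Those that meet $Z(b,c')$ form a proportion $q_n$ of them, and their unions decrease to $Z(b,c')$. Continuity of measure from above completes the proof.
\end{proof}

\begin{theorem}[The range of the boundary measure]\label{thm:range}
Let $h$ be a gauge with $\kappa=\kappa(h)>0$, and let $\alpha\in\R$ and $\beta\in[0,\infty]$. An achievable Cantorval $X$ with convex hull $[0,1]$ and
\[
\lambda(\intr X)=\alpha,\qquad\HH^h(\partial X)=\beta
\]
exists if and only if $0<\alpha<1$ and, in case $\kappa<\infty$, also $\beta<\kappa(1-\alpha)$.
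\end{theorem}

\begin{proof}
The conditions are necessary because a Cantorval has interior points and gaps. For the converse, consider an admissible pair and a number $\tau>0$ with
\begin{equation}\label{eq:room}
2\tau(1+c_1/b_1)<1.
\end{equation}
Put $E=E(b,c)$ and $X=\{0,1-\tau\max E\}+\tau E$. By \eqref{eq:tails}, the two translates of $\tau E$ are disjoint. So $X$ is an achievable Cantorval with convex hull $[0,1]$, and Theorem~\ref{thm:parity} gives
\begin{equation}\label{eq:values}
\lambda(\intr X)=2\tau(1-P),\qquad\lambda(\partial X)=4\tau P,\qquad\HH^h(\partial X)=2\HH^h(\tau Z).
\end{equation}
Thinning preserves \eqref{eq:room}.

Suppose that $\kappa<\infty$. Dividing $h$ by $\kappa$, we may assume that $\HH^h=\lambda$ and $\alpha+\beta<1$. Put
\[
\tau=\frac{2\alpha+\beta}4,\qquad P_0=\frac\beta{2\alpha+\beta}.
\]
Then $2\tau(1+P_0)=\alpha+\beta<1$, so there is an admissible choice of $b_1,c_1$ satisfying $c_1/b_1>P_0$ and \eqref{eq:room}. For $j\ge2$ take $c_j=b_j-1$, with $b_j$ growing so fast that $P>P_0$. By Lemma~\ref{lem:thin} we can reduce $P$ to $P_0$. Then \eqref{eq:values} gives the values $\alpha$ and $\beta$.

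Suppose that $\kappa=\infty$. If $\beta=\infty$, use the first case to obtain $\lambda(\intr X)=\alpha$ and $\lambda(\partial X)>0$. If $\beta<\infty$, put $\tau=\alpha/2$ and $g(t)=h^*(\tau t)$, and fix $\varepsilon\in(0,1)$ with $\alpha(1+\varepsilon)<1$. Since $g(t)/t\to\infty$ as $t\to0$, we can choose $b_1,c_1$ with
\[
\varepsilon/2<c_1/b_1<\varepsilon,\qquad c_1g(1/b_1)>S:=2\beta+1.
\]
Then \eqref{eq:room} holds. Apply Lemma~\ref{lem:fit}. As $\HH^g(Z)=\HH^{h^*}(\tau Z)$, Lemma~\ref{lem:regular} gives $\beta<\HH^h(\tau Z)<\infty$. Lemma~\ref{lem:thin}, with $m(A)=\HH^h(\tau A)$, reduces this measure to $\beta/2$. Its finiteness forces $P=0$, and \eqref{eq:values} again gives $\alpha$ and $\beta$.
\end{proof}

\begin{corollary}\label{cor:dimension}
For every $s\in[0,1]$ there is an achievable Cantorval whose boundary is Lebesgue null and has Hausdorff dimension $s$.
\end{corollary}

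\begin{proof}
Take $\beta=1$ and a gauge which, near $0$, equals $t^s$ if $0<s<1$, equals $1/\log(1/t)$ if $s=0$, and equals $t\log(1/t)$ if $s=1$.
\end{proof}

\section{The achievable classes of a gauge}\label{sec:classes}

Throughout this section $\kappa(h)>0$.

\subsection{Boundaries of \texorpdfstring{$\sigma$}{sigma}-finite measure}

\begin{theorem}\label{thm:two}
The achievable Cantorvals $X$ for which $\HH^h|_{\partial X}$ is $\sigma$-finite fall into exactly two $h$-classes, according to whether $\HH^h(\partial X)=0$. Two of them in the same class are related by an increasing map that is affine on every cell. If both boundary measures are finite and positive, then for every $L>1$ their normalizations satisfy the conclusion of Theorem~\ref{thm:transport}.
\end{theorem}

\begin{proof}
Nullity of the boundary is an invariant of the $h$-class, and both possibilities occur by Theorem~\ref{thm:range}. If $\HH^h|_{\partial X}$ is nonzero and $\sigma$-finite, choose a Borel probability measure $\mu_X$ with the same null sets. In the finite case, take the normalization. This measure is atomless, and its support is $\partial X$ by Theorem~\ref{thm:portion}. If $\HH^h(\partial X)=0$, let $\mu_X$ be any atomless probability measure with support $\partial X$.

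For $X$ and $Y$ of the same kind, apply Theorem~\ref{thm:transport} to $\mu_X$ and $\mu_Y$. By Borel regularity, the resulting map preserves the $\HH^h$-null subsets of the boundaries in both directions. It does the same on each of the countably many cells, where it is affine.
\end{proof}

For $\kappa(h)<\infty$ every boundary has finite measure, and we recover Dong's two classes. To show that $L>1$ cannot be relaxed, we use the set of measures of clopen sets, an invariant studied by Akin \cite{Akin}.

\begin{proposition}\label{prop:L1}
There are $2^{\aleph_0}$ achievable Cantorvals with boundaries of finite positive $\HH^h$-measure, no two of which are related by a homeomorphism preserving the normalized boundary measures.
\end{proposition}

\begin{proof}
Let $\Pi=\{p_1,p_2,\dots\}$ be a nonempty set of odd primes, with repetitions allowed. Apply Lemma~\ref{lem:fit} with $g=h^*$, $c_1=p_1$ and $b_1=p_1+1$. Then $0<\HH^h(Z)<\infty$, and by translation invariance the normalization of $\HH^h|_Z$ is the uniform measure. A clopen subset of $Z$ is a union of pieces of one rank, so the measures of clopen sets are the numbers $k/(2N_n)$ in $[0,1]$. Therefore an odd prime $p$ belongs to $\Pi$ if and only if some clopen set has measure $1/p$. Distinct sets $\Pi$ thus give inequivalent Cantorvals.
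\end{proof}

\subsection{Continuum many classes}
Assume now that $\kappa(h)=\infty$. By Lemma~\ref{lem:regular}, we may replace $h$ by $h^*$ and assume that $h$ is regular. Choose positive numbers $u_k$ with $u_1\le1/2$ and $u_{k+1}\le u_k^4$, so small that $0<h(t)\le u_k$ implies $h(t)/t\ge k+1$. For $u>0$ put
\[
w(u)=1+\#\{k:u\le u_k\}.
\]
This function is nonincreasing, $w(h(t))\le h(t)/t$ for small $t$, and
\begin{equation}\label{eq:w}
w(u^4)\le w(u)+1,\qquad\lim_{u\to0}w(u)=\infty,\qquad\lim_{u\to0}u\,w(u)=0.
\end{equation}
For $0<\theta<1$, the formula
\[
g_\theta(t)=h(t)\,w(h(t))^{-\theta}\qquad(t>0)
\]
defines a gauge with $g_\theta\le h$ and $\kappa(g_\theta)\ge1$. Apply Lemma~\ref{lem:fit} to $g_\theta^*$. We obtain an achievable Cantorval $X_\theta$ with boundary $Z_\theta$ and uniform measure $\mu_\theta$. For some constant $C_\theta$ it has the following properties.
\begin{enumerate}[label=(\alph*)]
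\item $\mu_\theta(I)\le C_\theta g_\theta(|I|)$ for every bounded interval $I$.
\item For arbitrarily small $d$, the set $Z_\theta$ is covered by at most $C_\theta/g_\theta(d)$ closed intervals of length $d$.
\end{enumerate}
Property (a) follows from \eqref{eq:frostman} and $g_\theta^*\le g_\theta$. For (b), cover $Z_\theta$ by $2N_n$ intervals of length $d_n$, cover each of them as in Lemma~\ref{lem:regular}, and use \eqref{eq:fit}.

\begin{lemma}[Random selection]\label{lem:random}
Let $0<\theta'<\theta<1$, let $f\colon Z_\theta\to Z_{\theta'}$ be continuous, and let $\varepsilon>0$. Let $\nu$ be a Borel measure bounded by a multiple of $\mu_\theta$. There is a Borel measure $\nu'$, bounded by a multiple of $\nu$, such that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $|\nu'(I)-\nu(I)|\le\varepsilon h(|I|)$ for every bounded interval $I$;
\item $f(\supp\nu')$ is covered by finitely many intervals $B$ with $|B|<\varepsilon$ and $\sum h(|B|)<\varepsilon$.
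\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\gamma\in(\theta',\theta)$. Let $d\to0$ through the lengths given by (b) for $Z_{\theta'}$, and put
\[
v=h(d)^{1/4},\qquad W=w(v),\qquad p=W^{-\gamma}.
\]
The implied constants below do not depend on $d$. By (b) and \eqref{eq:w}, $Z_{\theta'}$ is covered by $O(W^{\theta'}v^{-4})$ closed intervals of length $d$. Take their preimages under $f$ and make them disjoint. Since $\nu$ is atomless, each resulting set $A$ can be divided into at most $1+\nu(A)v^{-4}$ Borel sets of measure at most $v^4$. We obtain a partition of $Z_\theta$ into $O(W^{\theta'}v^{-4})$ Borel sets $A_i$ such that $\nu(A_i)\le v^4$ and $f(A_i)$ lies in a closed interval $B_i$ of length $d$.

Let $\xi_i$ be independent random variables, equal to $1$ with probability $p$ and to $0$ otherwise, and set
\[
\nu'=\frac1p\sum_i\xi_i\,\nu|_{A_i}.
\]
By continuity of $f$, the intervals $B_i$ with $\xi_i=1$ cover $f(\supp\nu')$. The expectation of $\sum_i\xi_ih(|B_i|)$ is $O(W^{\theta'-\gamma})$, which tends to $0$. By Markov's inequality, (2) holds with probability tending to $1$.

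If $h(|I|)<v$, then (a) and the monotonicity of $w$ show that $\nu(I)$ and $\nu'(I)$ are both at most
\[
p^{-1}\nu(I)=O(W^{\gamma-\theta})\,h(|I|).
\]
For small $d$ this proves (1) for all such intervals, whatever the values of the $\xi_i$.

It remains to treat intervals with $h(|I|)\ge v$. For every Borel set $J$, the variable $\nu'(J)$ has mean $\nu(J)$ and variance at most $p^{-1}\sum_i\nu(A_i)^2=O(v^4/p)$. Divide $\R$ into $O(1/v)$ consecutive intervals of $\nu$-measure at most $\varepsilon v/4$, and let $J_k$ be the union of the first $k$ of them. By Chebyshev's inequality, the probability that $|\nu'(J_k)-\nu(J_k)|>\varepsilon v/4$ for some $k$ is
\[
O(1/v)\cdot O(v^2/p)=O(v\,w(v)),
\]
which tends to $0$ by \eqref{eq:w}. Outside this event, monotonicity gives $|\nu'(J)-\nu(J)|\le\varepsilon v/2$ for every left half-line $J$. Hence $|\nu'(I)-\nu(I)|\le\varepsilon v$ for every interval $I$, which proves (1) in the remaining case. So for small $d$ some outcome satisfies both (1) and (2).
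\end{proof}

\begin{theorem}\label{thm:many}
If $\kappa(h)=\infty$, then the achievable Cantorvals form exactly $2^{\aleph_0}$ $h$-classes.
\end{theorem}

\begin{proof}
There are only $2^{\aleph_0}$ compact subsets of $\R$, so it suffices to separate the Cantorvals $X_\theta$. Let $\theta'<\theta$. A homeomorphism $X_\theta\to X_{\theta'}$ restricts to a continuous map $f\colon Z_\theta\to Z_{\theta'}$. We find a compact set $A$ with $\HH^h(A)>0$ and $\HH^h(f(A))=0$.

Choose $\varepsilon_k>0$ with $\sum_k\varepsilon_k\le1/(2h(2))$. Starting from $\nu_0=\mu_\theta$, obtain $\nu_k$ from $\nu_{k-1}$ by Lemma~\ref{lem:random} with $\varepsilon=\varepsilon_k$. The supports decrease; let $A$ be their intersection. By (2), $\HH^h(f(A))=0$. By (a) and (1), there is a constant $C$ such that
\[
\nu_k([0,2])\ge\tfrac12,\qquad\nu_k(I)\le Ch(|I|)
\]
for all $k$ and all bounded intervals $I$. A subsequence converges weakly to a measure of mass at least $1/2$ carried by $A$. The limit satisfies the same upper bound on open intervals, and hence on all intervals, because $h$ is continuous. Summing over covers of $A$ gives $\HH^h(A)\ge1/(2C)$.
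\end{proof}

\subsection{Tail intervals and standardness}
We return to Lebesgue measure and to the notation of Section~\ref{sec:portion}. Let $\ell_n$ be the greatest length of a component of $E_n$; these numbers decrease to $0$. The theorem of \cite{NPW} says that $\lambda(\partial E)=0$ if $E$ is \emph{standard}, that is, if $\limsup_n\ell_n/r_n>0$. Put
\[
\Lambda=\sum_{n\ge0}\frac{\ell_n-\ell_{n+1}}{r_n}.
\]
Since $\ell_n/r_n\le\sum_{k\ge n}(\ell_k-\ell_{k+1})/r_k$, standardness implies $\Lambda=\infty$.

\begin{proposition}\label{prop:standard}
If $\lambda(\partial E)>0$, then $\Lambda\le2\lambda(\intr E)/\lambda(\partial E)$. Thus $\Lambda=\infty$ implies $\lambda(\partial E)=0$. For hybrid series the converse implication holds as well.
\end{proposition}

\begin{proof}
Let $M(t)$ be the number of components of $E$ of length at least $t$. Suppose that $\ell_n>0$. Every $y\in\partial E$ belongs to a translate $f+E_n\subset E$, so it lies within distance $r_n$ of a component of length at least $\ell_n$. It is not interior to that component. Hence $\lambda(\partial E)\le2r_nM(\ell_n)$, and
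\[
\lambda(\intr E)=\int_0^\infty M(t)\,dt\ge\sum_{n:\,\ell_n>0}(\ell_n-\ell_{n+1})M(\ell_n)\ge\tfrac12\lambda(\partial E)\Lambda.
\]

For a hybrid series, Theorem~\ref{thm:parity} shows that the cells have the lengths $\sum_{i>k}1/Q_i$, $k\ge0$, and that the longest cell lies in $E$. Applying this to the tail after $j$ blocks, we see that its longest component has length $\sum_{i>j}1/Q_i$. The sum of this tail is less than $2/Q_j$. Grouping the terms of $\Lambda$ by blocks gives
\[
\Lambda\ge\sum_{j\ge0}\frac{1/Q_{j+1}}{2/Q_j}=\sum_{j\ge1}\frac1{2b_j}.
\]
By Corollary~\ref{cor:hybrid}, this series diverges if the boundary is null.
\end{proof}

Hybrid series with $b_j\to\infty$ are not standard \cite[Proposition~5.4]{Dong}. Those among them with $\sum_j1/b_j=\infty$ show that the condition $\Lambda=\infty$ is strictly weaker than standardness.

\end{document}
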